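\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Sys}{Sys}
\DeclareMathOperator{\arccosh}{arccosh}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{introthm}{Theorem}

\title{The Maximal Systole in Non-orientable Genus Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a closed non-orientable hyperbolic surface of genus $4$, and let $\sys(X)$ be the length of its shortest closed geodesic. We prove the optimal inequality
$$\cosh\left(\frac{\sys(X)}{2}\right)\leq 1+\sqrt2$$
and show that equality holds for exactly one surface. The bound is the systole of the Bolza surface, so exactly two closed hyperbolic surfaces of area $4\pi$ have maximal systole. The proof shortens a pants decomposition until no elementary move improves it, and then solves the resulting system of trace inequalities.
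\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed connected surface of negative Euler characteristic, orientable or not. The \emph{systole} $\sys(X)$ of a hyperbolic structure $X$ on $\Sigma$ is the least length of a non-contractible closed curve. It is bounded in terms of the area, and a classical problem, analogous to the computation of the Hermite constants, is to determine
$$\Sys(\Sigma)=\sup\big\{\sys(X)\ \big|\ X \mbox{ hyperbolic structure on }\Sigma\big\}$$
together with the surfaces that realize it.

To our knowledge, this problem has been solved for only two closed surfaces. For the orientable surface $\Sigma_2$ of genus $2$, Jenni \cite{jenni} proved that $\Sys(\Sigma_2)$ is equal to
$$\ell_0=2\arccosh\big(1+\sqrt2\big)=3.057\ldots$$
and is attained only by the Bolza surface; see also Schmutz \cite{schmutz}. For the connected sum $N_3$ of three projective planes, Gendulphe \cite{gendulphe} obtained $\cosh \Sys(N_3)=\frac{5+\sqrt{17}}2$; see also Parlier \cite{parlier} and Palesi \cite{palesi}. In this article we solve it for the connected sum $N_4$ of four projective planes, the only other closed hyperbolic surface with $\chi\geq-2$.

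The extremal surface is easy to describe. Take two copies of the hyperbolic pair of pants with boundary lengths $\ell_0$, $\ell_0$ and $2\arccosh 3$. Glue corresponding boundary circles with a half twist, reversing the direction of the third gluing so that the result is non-orientable. We call this surface $X_*$ (see Definition \ref{def:Xstar}).

\begin{introthm}\label{introthm:main}
Let $X$ be a hyperbolic surface homeomorphic to $N_4$. Then
$$\cosh\left(\frac{\sys(X)}2\right)\leq 1+\sqrt2,$$
with equality if and only if $X$ is isometric to $X_*$. The surface $X_*$ has twelve shortest closed geodesics, of which eight are one-sided and four are two-sided.
\end{introthm}

The best earlier upper bound that we know of is $\Sys(N_4)\leq 3.438\ldots$. It comes from Bavard's estimate $\cosh R\leq 1/(2\sin\frac{\pi}{6-6\chi})$ for the radius $R$ of an embedded disc \cite{bavard}; see \cite{girondo} for non-orientable surfaces. The analogous problem for non-positively curved metrics on $N_4$ was recently studied by Katz and Sabourau \cite{katz}, who give upper and lower bounds. Their example, like $X_*$, is obtained by gluing together the boundary circles of a very symmetric two-holed torus.

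Thus $\Sys(N_4)=\Sys(\Sigma_2)$. Together with Jenni's theorem, this gives the following statement.

\begin{introthm}\label{introthm:area}
A closed connected hyperbolic surface of area $4\pi$ has systole at most $\ell_0$. Equality holds for the Bolza surface, for $X_*$, and for no other surface.
\end{introthm}

Theorem \ref{introthm:main} can also be read on the orientation cover, which is a real algebraic curve of genus $3$ without real points. Parlier \cite{parlier} showed that in odd genus an orientation-reversing involution can move every point arbitrarily far. In genus $3$ we get a sharp bound as soon as the systole is at least $\ell_0$.

\begin{introthm}\label{introthm:inv}
Let $Y$ be a closed orientable hyperbolic surface of genus $3$ with $\sys(Y)\geq \ell_0$, and let $\tau$ be an orientation-reversing isometric involution of $Y$ without fixed points. Then $\min_{y\in Y} d(y,\tau(y))\leq\ell_0$, with equality if and only if $Y/\tau$ is isometric to $X_*$.
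\end{introthm}

The proof of Theorem \ref{introthm:main} is a trace reduction argument. The notion of a \emph{sink}, a configuration of curves whose traces no elementary move can decrease, comes from Bowditch's work on Markoff maps \cite{bowditch}, and was carried over to the four-holed sphere by Maloni, Palesi and Tan \cite{mpt}. The technique of deducing an optimal systolic bound from the inequalities that hold at a sink was used by Huang and Norbury \cite{huang} for the thrice-punctured projective plane, and by Palesi \cite{palesi} for the one-holed torus, the four-holed sphere and $N_3$. In those cases the moves are organized by a single tree. For $N_4$ we use decompositions into two isometric pairs of pants, and combine moves in two four-holed spheres and in a two-holed torus. The one-sided curves then force the twist parameters to be close to half twists, and what remains is a pair of opposite inequalities in three variables. Apart from standard hyperbolic trigonometry and surface topology, the proof is self-contained, and it needs no computer.

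\medskip

\textbf{Plan of the paper.}

Section \ref{s:theta} introduces the pants decompositions that we use and computes the traces of the curves that cross them twice. Section \ref{s:sink} contains the main estimate: on a surface with systole at least $\ell_0$, a sink containing a sufficiently short curve has the coordinates of $X_*$. In Section \ref{s:sys} we show that such a sink exists, compute the systole of $X_*$, and deduce Theorems \ref{introthm:main}, \ref{introthm:area} and \ref{introthm:inv}.

\section{Theta decompositions}\label{s:theta}

This section sets up coordinates on the space of hyperbolic structures on $N_4$ and collects the trace formulas needed later. We refer to Buser \cite[Chapters 2 and 3]{buser} for the geometry of right-angled polygons and pairs of pants.

\subsection{Curves on $N_4$}\

Let $X$ be a hyperbolic surface homeomorphic to $N_4$. If $c$ is a non-contractible closed curve whose geodesic representative has length $\ell$, we set
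$$\tr(c)=\begin{cases}2\cosh(\ell/2)&\mbox{if $c$ preserves the orientation,}\\ 2\sinh(\ell/2)&\mbox{if $c$ reverses the orientation.}\end{cases}$$
This is the absolute value of the trace of the holonomy of $c$, written as a real matrix of determinant $\pm1$.

Cutting $X$ along a two-sided non-separating simple closed curve gives either a two-holed torus or a two-holed Klein bottle. We call the curve \emph{orienting} in the first case and \emph{ordinary} in the second. A loop reverses the orientation exactly when it crosses a given orienting curve an odd number of times. Hence a two-sided simple closed curve that crosses another two-sided curve exactly once is ordinary.

\begin{Definition}
A \emph{theta decomposition} of $X$ is a triple of disjoint two-sided simple closed geodesics that cut $X$ into two pairs of pants, each of which is adjacent to all three geodesics.
\end{Definition}

The three curves are non-separating. Since $X$ is not orientable, the two pairs of pants can be oriented so that the orientations agree across exactly two of the curves. These two curves are ordinary and the third is orienting. We always write a theta decomposition as $(\alpha,\beta,\gamma)$, with $\alpha$ orienting.

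A two-holed torus or Klein bottle can be cut into two annuli, each containing one hole. So every ordinary or orienting geodesic belongs to a theta decomposition. Moreover, suppose that $\alpha$ is orienting and that $\beta$ is ordinary and disjoint from $\alpha$. Then $\beta$ does not separate the two-holed torus $X\setminus\alpha$, since otherwise it would bound a one-holed torus in $X$. So $X\setminus(\alpha\cup\beta)$ is a four-holed sphere, and the pair $(\alpha,\beta)$ can be completed to a theta decomposition.

\subsection{Coordinates}\

Let $(\alpha,\beta,\gamma)$ be a theta decomposition, and let $2U$, $2V$, $2W$ be the lengths of $\beta$, $\gamma$, $\alpha$ respectively. We write
$$u=\tr(\beta)=2\cosh U,\qquad v=\tr(\gamma)=2\cosh V,\qquad w=\tr(\alpha)=2\cosh W,$$
$$p=u-2,\qquad q=v-2,\qquad r=w-2,\qquad \sigma=p+q+r+4.$$
Thus $p=4\sinh^2\frac U2$ and $p+4=4\cosh^2\frac U2$, and similarly for $q$ and $r$. We also set
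\begin{equation}\label{eq:Delta}
\Delta=u^2+v^2+w^2+uvw-4=\sigma^2+pqr.
\end{equation}

Let $P$ be one of the two pairs of pants. Its \emph{seams} are the simple common perpendiculars between distinct boundary circles. By the hexagon formula, the length $\delta_{\beta\gamma}$ of the seam from $\beta$ to $\gamma$ satisfies
\begin{equation}\label{eq:seam}
\cosh\delta_{\beta\gamma}=\frac{2w+uv}{\sqrt{(u^2-4)(v^2-4)}},\qquad \sinh^2\delta_{\beta\gamma}=\frac{4\Delta}{(u^2-4)(v^2-4)}.
\end{equation}
There is also a simple arc in $P$ perpendicular to $\alpha$ at both ends, which separates $\beta$ from $\gamma$. Let $h$ be its length. Its feet cut $\alpha$ into an arc of length $2W_1$ on the side of $\beta$ and an arc of length $2W_2$ on the side of $\gamma$, and the feet of the seams are the midpoints of these two arcs. The pentagon formula gives
\begin{equation}\label{eq:h}
u=2\sinh\tfrac h2\sinh W_1,\qquad v=2\sinh\tfrac h2\sinh W_2,\qquad \cosh^2\tfrac h2=\frac{\Delta}{w^2-4},
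\end{equation}
the last identity coming from $\cosh\frac h2=\sinh\delta_{\alpha\beta}\sinh U$. Formulas \eqref{eq:seam} and \eqref{eq:h} remain valid when the three boundary circles are permuted.

Orient $X\setminus\alpha$. Parametrize each boundary circle of $P$ by arc length $t$, following the boundary orientation, with origin at the foot of a seam. The second pair of pants $P'$ has the same boundary lengths as $P$, so there is an orientation-reversing isometry $P\to P'$ that respects the labels. We denote it by a prime. Then $X$ is obtained from $P$ and $P'$ by identifications of the form
$$t\sim(t+2\xi)'\ \mbox{ on }\beta,\qquad t\sim(t+2\eta)'\ \mbox{ on }\gamma,\qquad t\sim(2\zeta-t)'\ \mbox{ on }\alpha.$$
The \emph{twist parameters} $\xi,\eta,\zeta$ are defined modulo $U,V,W$ respectively, and do not depend on which feet are chosen as origins. Conversely, any $u,v,w>2$ and any twist parameters define a hyperbolic structure on $N_4$.

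We normalize so that $|\xi|\leq \frac U2$, $|\eta|\leq \frac V2$, $|\zeta|\leq \frac W2$, and we set
$$\lambda=\frac{\cosh^2\xi}{\cosh^2(U/2)},\qquad \mu=\frac{\cosh^2\eta}{\cosh^2(V/2)},\qquad \nu=\frac{\cosh^2\zeta}{\cosh^2(W/2)}.$$
Each of these numbers lies in $(0,1]$, and equals $1$ exactly when the corresponding gluing is a half twist.

\begin{Definition}\label{def:Xstar}
The surface $X_*$ is given by $u=v=2+2\sqrt2$, $w=6$ and $(\xi,\eta,\zeta)=(\frac U2,\frac V2,\frac W2)$.
\end{Definition}

\subsection{Trace formulas}\

Consider the following isometries of the upper half-plane:
$$D_\delta=\begin{pmatrix}e^{\delta/2}&0\\0&e^{-\delta/2}\end{pmatrix},\qquad T_s=\begin{pmatrix}\cosh s&\sinh s\\ \sinh s&\cosh s\end{pmatrix},\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
They are the translation by $\delta$ along the imaginary axis, the translation by $2s$ along the perpendicular geodesic through $i$, and the reflection in the imaginary axis.

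Suppose that a closed broken geodesic, described in a parallel frame, goes forward by $\delta$, sideways by the signed distance $2s$, forward by $\delta$, and sideways by $2t$. If the frame comes back to itself, the holonomy is conjugate to $D_\delta T_sD_\delta T_t$. If it comes back with its sideways vector reversed, the holonomy is conjugate to $D_\delta T_sD_\delta T_tJ$. Multiplying the matrices gives
\begin{align}
\tr(D_\delta T_sD_\delta T_t)&=2\cosh\delta\cosh s\cosh t+2\sinh s\sinh t\label{eq:zig}\\
&=(\cosh\delta+1)\cosh(s+t)+(\cosh\delta-1)\cosh(s-t),\notag\\
\tr(D_\delta T_sD_\delta T_tJ)&=2\sinh\delta\cosh s\cosh t.\label{eq:zag}
\end{align}

Choose two curves of the decomposition. Take the seam that joins them in $P$ and the seam that joins them in $P'$, and connect the endpoints by paths along the two curves. We call the result a \emph{seam curve}. The connecting paths can be spread out in thin annuli, so a seam curve is homotopic to a simple closed curve that crosses each chosen curve once and misses the third.

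\begin{Lemma}\label{lem:seam}
Let $K=\cosh\delta_{\beta\gamma}$.
\begin{enumerate}
\item The seam curves of the pair $(\beta,\gamma)$ are ordinary. Their traces are the numbers
$$G(s,t)=(K+1)\cosh(s+t)+(K-1)\cosh(s-t),\qquad s\in\xi+U\Z,\quad t\in\eta+V\Z.$$
\item The seam curves of the pair $(\alpha,\beta)$ are one-sided. Their traces are the numbers $2\sinh\delta_{\alpha\beta}\cosh s\cosh t$ with $s\in\xi+U\Z$ and $t\in\zeta+W\Z$. The least squared trace is $\lambda\nu\Delta/(pr)$. The same holds for the pair $(\alpha,\gamma)$, with least squared trace $\mu\nu\Delta/(qr)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A seam curve of $(\beta,\gamma)$ misses $\alpha$ and crosses $\beta$ once, so it is ordinary. It leaves $P$ through $\gamma$ and moves by $-2t$ along $\gamma$, then crosses $P'$ and moves by $2s$ along $\beta$ before entering $P$. The boundary orientation points to the left when one leaves $P$ and to the right when one enters it. So the two sideways moves are $2t$ and $2s$ to the right, and \eqref{eq:zig} applies.

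The other seam curves cross $\alpha$ once, so \eqref{eq:zag} applies. For the pair $(\alpha,\beta)$, formula \eqref{eq:seam} shows that the least squared trace is
$$\frac{16\Delta\cosh^2\xi\cosh^2\zeta}{(u^2-4)(w^2-4)}=\frac{\lambda\nu\Delta}{pr}.$$
The pair $(\alpha,\gamma)$ is treated in the same way.
\end{proof}

We will need two combinations of the lengths, which are computed from \eqref{eq:seam}:
\begin{equation}\label{eq:E}
\begin{aligned}
E_1&=(K+1)\cosh\tfrac{U-V}2+(K-1)\cosh\tfrac{U+V}2=\frac{\sigma}{\sqrt{pq}},\\
E_2&=(K+1)\cosh\tfrac{U-V}2-(K-1)\cosh\tfrac{U+V}2=\frac{p+q+4-r}{\sqrt{(p+4)(q+4)}}.
\end{aligned}
\end{equation}

\subsection{Flips}\

We now replace one curve of a theta decomposition while keeping the other two.

\begin{Lemma}\label{lem:flip}
There are theta decompositions $(\alpha^*,\beta,\gamma)$ and $(\alpha,\beta,\gamma^*)$ such that
$$r\,(\tr(\alpha^*)-2)\leq(u+v)^2+(1-\nu)\Delta,\qquad q\,(\tr(\gamma^*)-2)\leq(u+w)^2+(1-\mu)\Delta.$$
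\end{Lemma}

\begin{proof}
Gluing $P$ and $P'$ along $\alpha$ alone gives a four-holed sphere with boundary circles $\beta,\gamma,\beta',\gamma'$. Put the origin of $\alpha$ at the foot of the seam of $P$ that leads to $\beta$. The perpendicular arc of length $h$ in $P$ has its feet at $\pm W_1$. After reversing the coordinate if necessary, the corresponding arc in $P'$ has its feet at $2|\zeta|\pm W_1$.

Connect $W_1$ to $2|\zeta|-W_1$, and connect $-W_1$ to $2|\zeta|+W_1-2W$, along $\alpha$. This matching preserves the order of the feet in the universal cover of $\alpha$, so it defines a simple closed curve $\alpha^*$. The interval $[-W_1,W_1]$, which faces $\beta$, is matched with the interval centered at $2|\zeta|-W$, which faces $\gamma'$. Hence $\alpha^*$ separates $\beta\cup\gamma'$ from $\beta'\cup\gamma$, and $(\alpha^*,\beta,\gamma)$ is a theta decomposition. Its orienting curve is $\alpha^*$, because $\beta$ and $\gamma$ are ordinary.

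Measured from $P$ to $P'$, the two connecting paths have signed lengths $2(|\zeta|-W_1)$ and $2(|\zeta|-W_2)$. One of them is traversed from $P'$ to $P$, which reverses both the path and the sideways direction. So \eqref{eq:zig} applies with $\delta=h$ and $(s,t)=\pm(|\zeta|-W_1,|\zeta|-W_2)$. With $z=\frac W2-|\zeta|$, it gives
\begin{align*}
\tr(\alpha^*)-2&=2\cosh^2\tfrac h2\cosh 2z+2\sinh^2\tfrac h2\cosh(W_1-W_2)-2\\
&=4\cosh^2\tfrac h2\sinh^2z+4\sinh^2\tfrac h2\cosh^2\tfrac{W_1-W_2}2.
\end{align*}
By \eqref{eq:h} we have $u+v=4\sinh\frac h2\sinh\frac W2\cosh\frac{W_1-W_2}2$, and therefore
$$r\,(\tr(\alpha^*)-2)=\frac{\Delta\sinh^2z}{\cosh^2(W/2)}+(u+v)^2.$$
The first inequality follows, since $\sinh^2z\leq\sinh z\,\sinh(\frac W2+|\zeta|)=\cosh^2\frac W2-\cosh^2\zeta$.

This computation uses only the positions of the feet on the glued circle. So it applies equally to the four-holed sphere obtained by gluing along $\gamma$, and yields $\gamma^*$.
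\end{proof}

\section{Sinks}\label{s:sink}

In this section we study theta decompositions that cannot be shortened by the moves above. Throughout, we use the constants
$$\kappa=2\sqrt2=2.8284\ldots,\qquad A=8+4\kappa=19.3137\ldots$$
They satisfy $2\cosh\frac{\ell_0}2=2+\kappa$ and $4\sinh^2\frac{\ell_0}2=A$. By Lemma \ref{lem:seam}, if $\sys(X)\geq\ell_0$, then every theta decomposition of $X$ satisfies
\begin{equation}\label{eq:thick}
p,q,r\geq\kappa,\qquad \lambda\nu\Delta\geq Apr,\qquad \mu\nu\Delta\geq Aqr.
\end{equation}

\subsection{Inequalities at a sink}

\begin{Definition}
A theta decomposition $(\alpha,\beta,\gamma)$ is a \emph{sink} if the following conditions hold.
\begin{itemize}
\item[(S1)] We have $u\leq v$, and every seam curve of $(\beta,\gamma)$ has trace at least $u$.
\item[(S2)] We have $\tr(\gamma^*)\geq v$ for every theta decomposition $(\alpha,\beta,\gamma^*)$.
\item[(S3)] We have $\tr(\alpha^*)\geq w$ for every theta decomposition $(\alpha^*,\beta,\gamma)$.
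\end{itemize}
\end{Definition}

For $a,b>0$, set
$$\varphi(a,b)=\begin{cases}(a+b)^2/a&\mbox{if }a\leq b,\\ 4b&\mbox{if }a\geq b.\end{cases}$$
This function is non-increasing in $a$ and increasing in $b$.

\begin{Lemma}\label{lem:sink}
Conditions {\rm (S1)}, {\rm (S2)} and {\rm (S3)} imply, respectively,
\begin{align}
p^2(p+3)&\leq\mu\Delta/q,\label{eq:S1}\\
\mu\Delta/q&\leq pr+\varphi(q,p+r+4),\label{eq:S2}\\
\nu\Delta/r&\leq pq+\varphi(r,p+q+4).\label{eq:S3}
\end{align}
In particular, {\rm (S1)} and {\rm (S2)} together imply
\begin{equation}\label{eq:torus}
p^2(p+3)\leq pr+\frac{(2p+r+4)^2}{p}.
\end{equation}
\end{Lemma}

\begin{proof}
We have $G(s,\eta)=2K\cosh\eta\cosh s+2\sinh\eta\sinh s=g\cosh(s+\theta)$ for some $\theta\in\R$, where
$$g^2=4\big(1+\sinh^2\delta_{\beta\gamma}\cosh^2\eta\big)=4\left(1+\frac{\mu\Delta}{(u^2-4)q}\right).$$
Choose $s\in\xi+U\Z$ with $|s+\theta|\leq \frac U2$. Then (S1) gives $u^2\leq g^2\cosh^2\frac U2=u+2+\mu\Delta/(pq)$. As $u^2-u-2=p(p+3)$, this is \eqref{eq:S1}.

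Let $b=u+v=p+q+4$, so that $\Delta=(r+b)^2+pqr$. If $r\leq b$, then \eqref{eq:S3} follows from $\nu\leq1$. If $r\geq b$, then (S3) and Lemma \ref{lem:flip} give $r^2\leq b^2+(1-\nu)\Delta$, so
$$\nu\Delta\leq\Delta+b^2-r^2=pqr+2b(r+b)\leq pqr+4br.$$
This proves \eqref{eq:S3}, and \eqref{eq:S2} is proved in the same way. Finally, \eqref{eq:torus} follows from \eqref{eq:S1}, \eqref{eq:S2} and $q\geq p$.
\end{proof}

Inequality \eqref{eq:S1} is a form of Schmutz's bound for the systole of a one-holed torus \cite{schmutz}. The next lemma combines \eqref{eq:S2} and \eqref{eq:S3} with the one-sided curves. It is stated in terms of the function
$$F(p,a,b)=p+\frac{(p+a+b+4)^2}{ab},$$
for which $F(p,q,r)=\Delta/(qr)$. Logarithmic differentiation of the second term shows that $F$ is non-increasing in $a$ and in $b$ on the strip $|a-b|\leq p+4$.

\begin{Lemma}\label{lem:comp}
Suppose that $\sys(X)\geq\ell_0$ and that $(\alpha,\beta,\gamma)$ is a sink. If $0<a\leq q$, $0<b\leq r$ and $|a-b|\leq p+4$, then $A\leq F(p,a,b)$.
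\end{Lemma}

\begin{proof}
Define $\Phi(a,b)=F(p,a,b)$ on the strip $|a-b|\leq p+4$. Outside the strip, define $\Phi(a,b)=p+4(p+m+4)/m$, where $m=\min(a,b)$. The two formulas agree on the boundary of the strip, so $\Phi$ is continuous and non-increasing in each variable. By \eqref{eq:thick}, both $\mu\Delta$ and $\nu\Delta$ are at least $Aqr$. Using \eqref{eq:S2} if $q\geq r$ and \eqref{eq:S3} if $r\geq q$, we get $A\leq\Phi(q,r)\leq\Phi(a,b)$.
\end{proof}

\subsection{Rigidity}\

We can now state the main result of this section.

\begin{Theorem}\label{thm:rigid}
Suppose that $\sys(X)\geq\ell_0$ and that $X$ has a sink with $u\leq10$. Then $X$ is isometric to $X_*$.
\end{Theorem}

For such a sink, set
$$R_1=\frac{\Delta}{Apr},\qquad R_2=\frac{\Delta}{Aqr}=\frac pq\,R_1.$$
By \eqref{eq:thick} and (S1), we have
\begin{equation}\label{eq:R}
\lambda\nu R_1\geq1,\qquad\mu\nu R_2\geq1,\qquad 1\leq R_2\leq R_1.
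\end{equation}
The theorem reduces to two opposite inequalities.

\begin{Lemma}\label{lem:main}
Under the assumptions of Theorem \ref{thm:rigid}:
\begin{enumerate}
\item[(a)] $\sigma^2R_2\geq p^2(p+2)^2$, and equality implies $R_1=1$;
\item[(b)] $\sigma^2R_2\leq p^2(p+2)^2$, and equality implies $p=\kappa$ and $q+r=\kappa+4$.
\end{enumerate}
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{thm:rigid} assuming Lemma \ref{lem:main}]
Equality holds in both (a) and (b). From $R_1=1$ and \eqref{eq:R} we get $R_2=1$, hence $q=p$, and $\lambda=\mu=\nu=1$. From (b) we then get $p=q=\kappa$ and $r=4$. So $u=v=2+2\sqrt2$, $w=6$, and the three gluings are half twists.
\end{proof}

In the proof of the lemma we bound several functions of $p$ on an interval. Each is a linear combination of integer powers of $p$ with positive coefficients. It is therefore convex, and it is enough to evaluate it at the endpoints.

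\begin{proof}[Proof of Lemma \ref{lem:main}]
We start from $\kappa\leq p\leq8$, $q\geq p$ and $r\geq\kappa$. The first three steps locate the lengths and the twists, and the last two prove (a) and (b).

\medskip
\noindent\emph{Step 1: We have $r<p+2$ and $p<3.9$.}

If $r\geq p+2$, then Lemma \ref{lem:comp} gives
$$A\leq F(p,p,p+2)=p+9+\frac{18}p.$$
The right-hand side is less than $18.2$ at $p=\kappa$ and equals $19.25$ at $p=8$, which is a contradiction. So $r<p+2$. Substituting this in \eqref{eq:torus} and dividing by $p$, we get
$$p^2+2p-2<9\left(1+\frac2p\right)^2.$$
For $p\geq3.9$ the left-hand side exceeds $21$ and the right-hand side is less than $20.7$. Hence $p<3.9$.

\medskip
\noindent\emph{Step 2: We have $q<\frac32p$.}

Assume that $q\geq\frac32p$. If $r\geq p$, then Lemma \ref{lem:comp} gives
$$A\leq F\big(p,\tfrac32p,p\big)=p+\frac23\left(\frac72+\frac4p\right)^2.$$
This is impossible, as the right-hand side is less than $18.93$ at $p=\kappa$ and less than $17.6$ at $p=3.9$. So $r<p$. Now \eqref{eq:S1} and \eqref{eq:S2} give $p^2(p+3)\leq p^2+\varphi(\frac32p,2p+4)$, that is,
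$$p(p+2)\leq\frac23\left(\frac72+\frac4p\right)^2.$$
For $p\geq3.1$ the left-hand side exceeds $15.8$ and the right-hand side is less than $15.4$. So $p<3.1$. A last application of Lemma \ref{lem:comp} gives $A\leq H(p)$, where
$$H(p)=F\big(p,\tfrac32p,\kappa\big)=p+\frac{2\left(\frac52p+\kappa+4\right)^2}{3\kappa p}.$$
But $H(\kappa)<18.93$ and $H(3.1)<19.27$, which is a contradiction.

\medskip
\noindent\emph{Step 3: The numbers $x=\frac U2-|\xi|$ and $y=\frac V2-|\eta|$ satisfy}
\begin{equation}\label{eq:xy}
3\sinh^2x\leq R_1-1,\qquad 3\sinh^2y\leq R_2-1<\tfrac14.
\end{equation}

By Steps 1 and 2, the point $(q,r)$ lies in the rectangle $[p,\frac32p]\times[\kappa,p+2]$, which is contained in the strip where $F$ is non-increasing. Hence $AR_2\leq F(p,p,\kappa)$. This function is less than $24$ at $p=\kappa$ and at $p=3.9$, so $R_2<\frac54$. In the same way,
$$AR_1=q+\frac{\sigma^2}{pr}\leq\tfrac32F\big(p,\tfrac32p,r\big)\leq\tfrac32H(p).$$
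We compare this bound with
$$\Theta(p)=\frac{\cosh^2(U/2)}{\cosh^2(U/4)}=\frac{p+4}{2+\sqrt{p+4}}.$$
The derivative of $\Theta$ is $\frac1{2k}+\frac1{k^2}$ with $k=2+\sqrt{p+4}$, so $\Theta$ is increasing and concave. At the endpoints we have
$$\frac{3H(\kappa)}{2A}<1.471<1.48<\Theta(\kappa),\qquad \frac{3H(3.9)}{2A}<1.6<1.64<\Theta(3.9).$$
Since $H$ is convex, it follows that $R_2\leq R_1<\Theta(p)\leq\Theta(q)$.

By \eqref{eq:R} we have $1/\lambda\leq R_1$ and $1/\mu\leq R_2$. Therefore $|\xi|\geq\frac U4\geq x$ and $|\eta|\geq\frac V4\geq y$. This gives
$$R_1\geq\frac1\lambda=(\cosh x+\tanh|\xi|\sinh x)^2\geq(\cosh x+\tanh x\sinh x)^2\geq1+3\sinh^2x,$$
and likewise $R_2\geq1+3\sinh^2y$.

\medskip
\noindent\emph{Step 4: Proof of {\rm (a)}.}

We can write $\xi\equiv\frac U2+s$ modulo $U$ and $\eta\equiv\frac V2+t$ modulo $V$, with $|s|=x$ and $|t|=y$. By (S1) and \eqref{eq:E},
\begin{align*}
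u&\leq\tfrac12\Big(G\big(s+\tfrac U2,\,t-\tfrac V2\big)+G\big(s-\tfrac U2,\,t+\tfrac V2\big)\Big)\\
&=(K+1)\cosh\tfrac{U-V}2\cosh(s+t)+(K-1)\cosh\tfrac{U+V}2\cosh(s-t)\\
&=E_1\cosh s\cosh t+E_2\sinh s\sinh t.
\end{align*}
Steps 1 and 2 give $p<4$, $q<6$ and $r<p+q+4<14<5r$. So
$$0<\frac{E_2}{E_1}=\frac{p+q+4-r}{p+q+4+r}\sqrt{\frac p{p+4}\cdot\frac q{q+4}}<\frac23\sqrt{\frac3{10}}<\frac25.$$
By the Cauchy--Schwarz inequality and \eqref{eq:xy},
\begin{align*}
\frac{u^2}{E_1^2}&\leq\big(\cosh^2x+\tfrac25\sinh^2x\big)\big(\cosh^2y+\tfrac25\sinh^2y\big)\\
&\leq\big(1+\tfrac7{15}(R_1-1)\big)\big(1+\tfrac7{15}(R_2-1)\big)\\
&\leq1+\big(\tfrac{14}{15}+\tfrac{49}{225}\cdot\tfrac14\big)(R_1-1)=1+\tfrac{889}{900}(R_1-1).
\end{align*}
Thus $u^2\leq E_1^2R_1$, and equality forces $R_1=1$. As $u=p+2$ and $E_1^2R_1=\sigma^2R_2/p^2$, this proves (a).

\medskip
\noindent\emph{Step 5: Proof of {\rm (b)}.}

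Set $M=q+r-\kappa$ and $c=p+4+\kappa$, so that $\sigma=c+M$. Steps 1 and 2 give $\kappa\leq M<\frac52p+2-\kappa<c$. Consider the function
$$f(m)=p+\frac{(c+m)^2}{\kappa m},$$
which is strictly decreasing on $(0,c]$. From $(q-\kappa)(r-\kappa)\geq0$ we get $qr\geq\kappa M$, and so
\begin{equation}\label{eq:f}
A\leq AR_2\leq f(M).
\end{equation}
Let $d=p-\kappa\in[0,1.08)$ and $M_1=4+5d$. Then $\kappa<M_1<c$. Expanding and using $\kappa^2=8$, we find
$$\kappa M_1\big(f(M_1)-A\big)=(8+2\kappa+6d)^2-\kappa(8+3\kappa-d)(4+5d)=d\big((36+5\kappa)d-3A\big).$$
This is at most $0$, because $(36+5\kappa)d<55<3A$. So $f(M_1)\leq A$, and \eqref{eq:f} shows that $M\in[\kappa,M_1]$.

The function $\psi(m)=(c+m)^2f(m)$ is convex for $m>0$, being a positive combination of integer powers of $m$. We estimate it at the two ends of $[\kappa,M_1]$. Since $p(p+2)=8+2\kappa+(2\kappa+2)d+d^2$, we have
$$\psi(M_1)\leq A(8+2\kappa+6d)^2\leq Ap^2(p+2)^2,$$
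and the last inequality is strict if $d>0$. At the other end,
$$\frac{\psi(\kappa)}{p^2(p+2)^2}=\left(\frac{p+4+2\kappa}{p+2}\right)^2\left(\frac1p+\frac18\Big(\frac{p+4+2\kappa}{p}\Big)^2\right).$$
This expression decreases with $p$, and is less than $18.7<A$ at $p=\kappa$. By \eqref{eq:f} and convexity,
$$A\sigma^2R_2\leq\psi(M)\leq Ap^2(p+2)^2,$$
and equality requires $M=M_1$ and $d=0$. This proves (b).
\end{proof}

\section{Systoles}\label{s:sys}

It remains to produce a sink to which Theorem \ref{thm:rigid} applies, and to check that $X_*$ has no geodesic shorter than $\ell_0$.

\subsection{Existence of a short sink}

\begin{Proposition}\label{prop:exists}
If $\sys(X)\geq\ell_0$, then $X$ has a sink with $u\leq10$.
\end{Proposition}

\begin{proof}
Let $\beta$ be a shortest ordinary geodesic. Among the theta decompositions $(\alpha,\beta,\gamma)$, choose one that minimizes $v+w$. This is possible because the length spectrum is discrete. As $\gamma$ and the seam curves of $(\beta,\gamma)$ are ordinary, this decomposition is a sink. So it suffices to find one ordinary curve of trace at most $10$.

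The orientation cover $Y$ of $X$ has area $8\pi$, and contains an embedded open disc of radius $\frac12\sys(Y)$. Hence $\cosh(\frac12\sys(Y))\leq5$. By projection we get an orientation-preserving closed geodesic $c$ in $X$ with $\tr(c)\leq10$. Its length is at most $2\arccosh5<2\ell_0$. If $c$ passed twice through a point, it would split into two geodesic loops, each non-contractible and thus of length at least $\ell_0$. So $c$ is simple and two-sided. If $c$ is ordinary we are done, and there are two other cases.

\begin{itemize}
\item Suppose that $c$ is separating. Both sides have Euler characteristic $-1$, and at least one of them is a one-holed Klein bottle. Cut this side along a two-sided non-separating simple geodesic $b$, of length $2B$. We get a pair of pants, and by \eqref{eq:seam} the seam between the two copies of $b$ has length $\delta$ with
$$\sinh^2\tfrac\delta2=\frac{\tr(c)+2}{\tr(b)^2-4}.$$
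Close this seam with an arc of $b$ of length $2|s|\leq B$. The resulting curve is one-sided, with holonomy conjugate to $D_\delta T_sJ$. Its squared trace is
$$4\sinh^2\tfrac\delta2\cosh^2s\leq\frac{\tr(c)+2}{\tr(b)-2}\leq\frac{12}\kappa<A.$$
This contradicts $\sys(X)\geq\ell_0$.

\item Suppose that $c$ is orienting. Take a shortest ordinary geodesic $\beta_1$ disjoint from $c$, and then a shortest $\gamma_1$ such that $(c,\beta_1,\gamma_1)$ is a theta decomposition. This decomposition satisfies (S1) and (S2), and has $r\leq8$. By \eqref{eq:torus}, its parameter $p=\tr(\beta_1)-2$ satisfies
$$p(p+3)\leq8+\left(2+\frac{12}p\right)^2.$$
This fails for $p\geq8$, so $\tr(\beta_1)<10$.\qedhere
\end{itemize}
\end{proof}

\subsection{The extremal surface}

\begin{Proposition}\label{prop:Xstar}
We have $\sys(X_*)=\ell_0$. This length is realized by exactly eight one-sided and four two-sided geodesics.
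\end{Proposition}

\begin{proof}
For $X_*$ we have $p=q=\kappa$, $r=4$, $\sigma=8+2\kappa$, $u^2-4=A$ and $\Delta=4\kappa A$. By \eqref{eq:seam},
$$\sinh^2\delta_{\alpha\beta}=\sinh^2\delta_{\alpha\gamma}=\sqrt2,\qquad\sinh^2\delta_{\beta\gamma}=16\kappa/A>\sqrt2.$$
So every seam has length greater than $1$. By \eqref{eq:h}, the perpendicular from a boundary circle of $P$ to itself has $\cosh^2\frac h2$ equal to $4+\kappa$ for $\alpha$, and to $4\kappa$ for $\beta$ and $\gamma$. Both values exceed $\cosh^2\frac{\ell_0}2=3+\kappa$, so these perpendiculars are longer than $\ell_0$.

The curves $\beta$ and $\gamma$ have length $\ell_0$, and $\alpha$ is longer. Let $c$ be a shortest closed geodesic of $X_*$, and suppose that it is neither $\beta$ nor $\gamma$. It is simple and has length at most $\ell_0<4$. The decomposition cuts it into an even number of essential simple arcs, lying alternately in $P$ and $P'$. Each arc is homotopic, with endpoints moving on the boundary, to a seam or to one of the perpendiculars above, and is at least as long. So there are exactly two arcs, both homotopic to seams, and $c$ is a seam curve.

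By Lemma \ref{lem:seam}, a seam curve of $(\alpha,\beta)$ has squared trace at least $\Delta/(pr)=A$, with equality exactly for the four pairs $(s,t)=(\pm\frac U2,\pm\frac W2)$. The pair $(\alpha,\gamma)$ gives four more curves in the same way.

For a seam curve of $(\beta,\gamma)$, the numbers $s$ and $t$ are odd multiples of $\frac U2$. So $s+t$ and $s-t$ are multiples of $U$, and they are not both zero. Therefore
$$G(s,t)\geq(K+1)+(K-1)\cosh U=E_1=\frac{8+2\kappa}\kappa=2+\kappa,$$
with equality exactly for the two pairs $(s,t)=\pm(\frac U2,-\frac U2)$. This proves that $\sys(X_*)=\ell_0$.

Finally, different parameters give different geodesics. Indeed, a lift of such a geodesic crosses a sequence of lifts of the two chosen curves. The numbers $2s$ and $2t$ can be read off as the signed distances, along these lifts, between the feet of consecutive common perpendiculars. Counting $\beta$ and $\gamma$, we obtain eight one-sided and four two-sided geodesics of length $\ell_0$.
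\end{proof}

\subsection{Optimal inequalities}

\begin{proof}[Proof of Theorem \ref{introthm:main}]
If $\sys(X)\geq\ell_0$, then Proposition \ref{prop:exists} and Theorem \ref{thm:rigid} show that $X$ is isometric to $X_*$. Proposition \ref{prop:Xstar} gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introthm:area}]
A closed connected hyperbolic surface of area $4\pi$ is homeomorphic to $\Sigma_2$ or to $N_4$. In the first case its systole is at most $\ell_0$, with equality exactly for the Bolza surface \cite{jenni,schmutz}. The second case is Theorem \ref{introthm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introthm:inv}]
The quotient $X=Y/\tau$ is homeomorphic to $N_4$. The number $L=\min_y d(y,\tau(y))$ is the least length of an orientation-reversing closed curve in $X$, so $\sys(X)=\min(L,\sys(Y))$. If $L\geq\ell_0$, then $\sys(X)\geq\ell_0$, and $X$ is isometric to $X_*$ by Theorem \ref{introthm:main}. Conversely, $L=\ell_0$ for $X_*$ by Proposition \ref{prop:Xstar}.
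\end{proof}

\begin{thebibliography}{99}

\bibitem{bavard} C.~Bavard, \emph{Disques extr\'emaux et surfaces modulaires}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{5} (1996), 191--202.

\bibitem{bowditch} B.~H. Bowditch, \emph{Markoff triples and quasifuchsian groups}, Proc. London Math. Soc. (3) \textbf{77} (1998), 697--736.

\bibitem{buser} P.~Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Progress in Mathematics, vol.~106, Birkh\"auser, 1992.

\bibitem{gendulphe} M.~Gendulphe, \emph{Paysage systolique des surfaces hyperboliques compactes de caract\'eristique $-1$}, arXiv:math/0508036.

\bibitem{girondo} E.~Girondo and C.~Reyes, \emph{Extremal $k$-packings in compact non-orientable surfaces}, arXiv:1905.13295.

\bibitem{huang} Y.~Huang and P.~Norbury, \emph{Simple geodesics and Markoff quads}, Geom. Dedicata \textbf{186} (2017), 113--148.

\bibitem{jenni} F.~Jenni, \emph{\"Uber den ersten Eigenwert des Laplace-Operators auf ausgew\"ahlten Beispielen kompakter Riemannscher Fl\"achen}, Comment. Math. Helv. \textbf{59} (1984), 193--203.

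\bibitem{katz} M.~G. Katz and S.~Sabourau, \emph{Klein bottle and optimal systolic inequality for nonpositively curved surfaces}, arXiv:2609.06705.

\bibitem{mpt} S.~Maloni, F.~Palesi and S.~P. Tan, \emph{On the character variety of the four-holed sphere}, Groups Geom. Dyn. \textbf{9} (2015), 737--782.

\bibitem{palesi} F.~Palesi, \emph{Trace systoles and sink constants}, arXiv:2201.09088.

\bibitem{parlier} H.~Parlier, \emph{Fixed point free involutions on Riemann surfaces}, Israel J. Math. \textbf{166} (2008), 297--311.

\bibitem{schmutz} P.~Schmutz, \emph{Riemann surfaces with shortest geodesic of maximal length}, Geom. Funct. Anal. \textbf{3} (1993), 564--631.

\end{thebibliography}

\end{document}
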